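\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{introtheo}{Theorem~\ref{theo:detect}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\As}{\mathrm{As}}

\title[The second homology of the knot $n$-quandle]{A short computation of the second quandle homology group of the knot $n$-quandle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The knot $n$-quandle is a quotient of the knot quandle, defined for every integer $n>1$.
Tanaka and Taniguchi determined its second quandle homology group for all knots, using twist-spun $2$-knots, quandle coverings, the classification of spherical $3$-orbifolds and several earlier computations.
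In this paper, we give a short proof of their result.
The homology group is read off from the associated group, and all of its finite values come from one centralizer in the unit quaternions.
In particular, we recover their characterization of the unknot, the trefoil and the cinquefoil by the second homology of the knot $3$-quandle.
\end{abstract}

\maketitle

\section{Introduction}

Joyce \cite{Joyce} and Matveev \cite{Matveev} attached to an oriented knot $K$ in $S^3$ its knot quandle $Q(K)$, from which $K$ can be recovered up to orientation.
Quandles have a homology theory \cite{CJKLS}, and Eisermann \cite{Eis03} proved that $H_2^Q(Q(K))$ is $0$ for the unknot and $\Z$ for all other knots.

For an integer $n>1$, the knot $n$-quandle $Q_n(K)$ is obtained from $Q(K)$ by making the $n$-th power of every right translation trivial.
Winker \cite{Winker} related it to the $n$-fold cyclic branched covering space $M^n_K$ of $K$, and Hoste and Shanahan \cite{HS} described it as a coset space.
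Tanaka and Taniguchi \cite[Theorems~5.11--5.15]{TT} then computed $H_2^Q(Q_n(K))$ for every $K$ and $n$, and found that it distinguishes some nontrivial knots from all others.

In this paper, we give a simpler proof of their complete computation, which is stated as Theorem~\ref{theo:main}.
It has the following consequence, which is \cite[Theorem~5.16]{TT}.

\begin{introtheo}
Up to mirror image, the group $H_2^Q(Q_n(K))$ detects the unknot if $n\geq 3$, the trefoil if $n=3,4,5$, and the cinquefoil if $n=3$.
For $n=2$, it vanishes exactly when $K$ is trivial or a connected sum of $2$-bridge knots.
\end{introtheo}

\subsection{Strategy to compute}
Let $m$ and $l$ be a meridian and the preferred longitude of $K$, and let $\Gamma$ be the knot group with the relation $m^n=1$ added.
The associated group of $Q_n(K)$ maps onto $\Gamma$, and the kernel is generated by the central element $m^n$.
This gives $H_2^Q(Q_n(K))\cong\langle l\rangle\subset\Gamma$ in a few lines.

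The order of $l$ is the remaining question, and the essential case is that of a finite group $\Gamma$.
Then $\Gamma$ lies in $SO(4)$ and so has two projections to $SO(3)$.
One of the two images is cyclic or dihedral; call the other $W$.
We observe that $\langle l\rangle$ is the centralizer of $m$ in the second commutator subgroup $\Gamma''$, and that $\Gamma''$ depends only on $W$.
The order of $l$ is then found by counting rotations about one axis.
The knot is also visible from $W$, because $\Gamma$ preserves a Hopf fibration.

\subsection{Remarks}
The isomorphism $H_2^Q(Q_n(K))\cong\langle l\rangle$ is proved in \cite{TT} by showing that the knot quandle of the $n$-twist spin of $K$ is the universal covering of $Q_n(K)$.
We need neither $2$-knots, nor quandle coverings, nor types of quandles.
Instead we use Eisermann's formula \cite{Eis14} for $H_2^Q$ in terms of the associated group, whose short proof we include.
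Other applications of this formula are given in \cite{Ishikawa}.

For finite $\Gamma$, the proof in \cite{TT} takes the list of knots from Dunbar \cite{Dunbar}, and obtains the order of $l$ case by case from Sakuma \cite{Sak90}, Inoue \cite{Ino23} and Crans, Hoste, Mellor and Shanahan \cite{CHMS}.
We use none of these results: the list and the orders are derived together.
The use of the two projections and of Hopf fibrations is classical, going back to Hopf and to Seifert and Threlfall; see \cite[\S4]{Scott} and \cite{Dunbar, Sak90, MS}.
What we add is the centralizer formula of Lemma~\ref{lemm:order}.
The arguments for infinite $\Gamma$ and for composite knots are those of \cite{TT}, except that the first no longer needs geometrization or Waldhausen's theorem.

Like the original proof, ours depends on the Poincar\'e conjecture, the orbifold theorem and the equivariant sphere theorem.
Some deep input is unavoidable, since Theorem~\ref{theo:detect} implies the Smith conjecture.

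\subsection{Organization}
Section~\ref{sect:quandles} collects what we need about quandles.
Section~\ref{sect:associated} reduces the computation to the order of the longitude, and Section~\ref{sect:homology} determines this order.
Section~\ref{sect:related}, which is not needed for the main theorem, returns to twist spins.

\section{Quandles}\label{sect:quandles}

A \emph{quandle} is a non-empty set $X$ with an operation $*$ such that $x*x=x$, every right translation $x\mapsto x*y$ is bijective, and $(x*y)*z=(x*z)*(y*z)$.
The $n$-th power of a right translation is written $x\mapsto x*^ny$.
The \emph{associated group}
\[
\As(X)=\langle\, e_x\ (x\in X)\mid e_ye_z=e_ze_{y*z}\ (y,z\in X)\,\rangle
\]
acts on $X$ by $x\cdot e_y=x*y$, and $X$ is \emph{connected} if there is only one orbit.
Since $g^{-1}e_xg=e_{x\cdot g}$, an element of $\As(X)$ acting trivially on $X$ is central.

Define $\Z[X^3]\xrightarrow{\partial}\Z[X^2]\xrightarrow{\partial}\Z[X]$ by
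\begin{align*}
\partial(x,y,z)&=(x,z)-(x*y,z)-(x,y)+(x*z,y*z),\\
\partial(x,y)&=(x)-(x*y).
\end{align*}
The \emph{second quandle homology group} $H_2^Q(X)$ is the homology at the middle term, divided by the classes of the cycles $(x,x)$.
The next lemma is a form of \cite[Theorem~1.15]{Eis14}, and the complex in its proof comes from the rack space of \cite{FRS}.

\begin{lemm}\label{lemm:stabilizer}
Let $X$ be a connected quandle, and let $S\subset\As(X)$ be the stabilizer of $x_0\in X$.
Then $H_2^Q(X)\cong S^{\mathrm{ab}}/\langle e_{x_0}\rangle$.
\end{lemm}

\begin{proof}
The transitive action on $X$ defines a connected covering $Y$ of the presentation complex of $\As(X)$, with $\pi_1(Y,x_0)=S$.
Its vertices are the elements $x\in X$, its edges $(x,y)$ run from $x$ to $x*y$, and its $2$-cells $(x,y,z)$ are the lifts at $x$ of the relations $e_ye_z=e_ze_{y*z}$.
Up to sign, its cellular boundary maps are the two maps $\partial$ above.
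Hence $H_2^Q(X)$ is the quotient of $H_1(Y)=S^{\mathrm{ab}}$ by the loops $(x,x)$.
Since $\partial(x,x,z)=(x*z,x*z)-(x,x)$ and $X$ is connected, all these loops are homologous to $(x_0,x_0)$, which represents $e_{x_0}$.
\end{proof}

Let $K$ be an oriented knot in $S^3$ with group $G(K)$, meridian $m$ and preferred longitude $l$, and put $H=\langle m,l\rangle\subset G(K)$.
By \cite{Joyce}, the \emph{knot quandle} $Q(K)$ is the coset space $H\backslash G(K)$ with
\[
Hg*Hh=Hgh^{-1}mh,
\]
and $e_{Hg}\mapsto g^{-1}mg$ is an isomorphism $\As(Q(K))\to G(K)$.
The \emph{knot $n$-quandle} $Q_n(K)$ is the quotient of $Q(K)$ by the equivalence relation generated by $x\sim x*^ny$.
From now on, $n>1$.

\section{Associated groups of the knot $n$-quandles}\label{sect:associated}

We introduce the group $\Gamma$ in Subsection~\ref{subsect:group}, and compare it with $\As(Q_n(K))$ in Subsection~\ref{subsect:reduction}.

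\subsection{The group $\Gamma$}\label{subsect:group}
Put $\Gamma=G(K)/\langle\langle m^n\rangle\rangle$.
We keep the letters $m,l$ for their images in $\Gamma$, put $P=\langle m,l\rangle\subset\Gamma$, and denote commutator subgroups by primes.
The group $\Gamma/\Gamma'$ is cyclic of order $n$, generated by $m$.
The longitude bounds a Seifert surface, and every loop on this surface has linking number zero with $K$.
Therefore
\begin{equation}\label{eq:P}
l\in\Gamma'',\qquad P=\langle m\rangle\times\langle l\rangle,\qquad P\cap\Gamma'=\langle l\rangle .
\end{equation}

The regular covering of $S^3\setminus K$ with group $\Gamma$ extends to a branched covering $\widetilde M\to S^3$, where $\widetilde M$ is the universal covering space of $M^n_K$.
The action of $\Gamma$ on $\widetilde M$ is smooth, orientation-preserving, and free away from the preimage of $K$.
The subgroup $\Gamma'=\pi_1(M^n_K)$ acts freely everywhere.
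The preimage of $K$ has a component $C$ whose stabilizer is $P$ and which is fixed pointwise by $m$.
By \eqref{eq:P}, $C$ covers the branch curve of $M^n_K$ with group $\langle l\rangle$.

\subsection{Reduction to the longitude}\label{subsect:reduction}
The following is \cite[Corollary~5.3]{TT}, with a direct proof.

\begin{theo}\label{theo:longitude}
The group $H_2^Q(Q_n(K))$ is isomorphic to the cyclic subgroup $\langle l\rangle$ of $\Gamma$.
\end{theo}

\begin{proof}
Put $X=Q_n(K)$.
In $Q(K)$, the map $x\mapsto x*^nHh$ is right multiplication by $h^{-1}m^nh$.
So $X$ is the set of orbits of $\langle\langle m^n\rangle\rangle$, that is, $X=P\backslash\Gamma$, as in \cite{HS}.
The rule $e_{Pg}\mapsto g^{-1}mg$ defines a homomorphism $q\colon\As(X)\to\Gamma$, through which $\As(X)$ acts on $X$.
The projection $G(K)\to\Gamma$ is the composite of the surjections
\[
G(K)=\As(Q(K))\longrightarrow\As(X)\xrightarrow{\ q\ }\Gamma .
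\]
The first sends $m$ to $e=e_{x_0}$, where $x_0$ is the coset $P$.
Thus $\ker q$ is the normal closure of $e^n$.
But $e^n$ acts trivially on $X$ and so is central, whence $\ker q=\langle e^n\rangle$ and $q^{-1}(\langle m\rangle)=\langle e\rangle$.
The stabilizer of $x_0$ is $S=q^{-1}(P)$, so $S/\langle e\rangle\cong P/\langle m\rangle\cong\langle l\rangle$.
Now apply Lemma~\ref{lemm:stabilizer}.
\end{proof}

\section{The second quandle homology group of the knot $n$-quandle}\label{sect:homology}

We find the order of $l$ in $\Gamma$, first when $\Gamma$ is finite, then when $K$ is prime and $\Gamma$ is infinite, and finally for connected sums.
The symbols $3_1$ and $5_1$ stand for the trefoil and the cinquefoil of either handedness.
As in \cite[Chapter~12]{BZH}, the Montesinos knot $M(b;\frac{\beta_1}{\alpha_1},\dots,\frac{\beta_k}{\alpha_k})$ is a cyclic chain of rational tangles with denominators $\alpha_i\geq2$, together with $b$ half twists.
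For $k\leq2$ it is trivial or $2$-bridge.

\subsection{The case where $\Gamma$ is finite}

\begin{prop}\label{prop:finite}
Let $K$ be nontrivial.
Then $\Gamma$ is finite if and only if $(n,K)$ occurs in the following table, and in that case the order of $l$ is given by the last column.
\[
\begin{array}{c l c c}
\toprule
n & K & W & \text{\rm order of } l\\
\midrule
2 & \text{\rm a $2$-bridge knot} & \text{\rm cyclic or dihedral} & 1\\[2pt]
2 & M(b;\frac12,\frac{\beta_2}{3},\frac{\beta_3}{3}) & S_4 & 2\\[2pt]
2 & M(b;\frac12,\frac{\beta_2}{3},\frac{\beta_3}{5}) & A_5 & 4\\[2pt]
3 & 3_1 & A_4 & 2\\
3 & 5_1 & A_5 & 6\\
4 & 3_1 & S_4 & 4\\
5 & 3_1 & A_5 & 10\\
\bottomrule
\end{array}
\]
\end{prop}

We define the group $W$ and prove three lemmas, assuming that $\Gamma$ is finite.
By Perelman's theorem \cite{MT}, the closed simply connected manifold $\widetilde M$ is $S^3$.
A smooth, orientation-preserving, non-free action of a finite group on $S^3$ is smoothly conjugate to an orthogonal one \cite[Corollary~1.1]{BLP}.
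So we may assume $\Gamma\subset SO(4)$.
Then $C$ is a great circle, and is the whole fixed point set of $m$.

Regard $\widetilde M=S^3$ as the group of unit quaternions.
Every element of $SO(4)$ has the form $[a,b]\colon x\mapsto axb^{-1}$, with $(a,b)\in S^3\times S^3$ unique up to a common sign.
It has a fixed point if and only if $a$ and $b$ are conjugate.
Let $\widehat\Gamma\subset S^3\times S^3$ be the preimage of $\Gamma$, and let $\widehat W$ and $\widehat V$ be its projections to the first and the second factor.
These act by conjugation on the sphere $S^2$ of imaginary unit quaternions, and we let $W,V\subset SO(3)$ be their images.
Thus $W$ and $V$ are quotients of $\Gamma$, and each is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

Write $m=[a_0,b_0]$, and let $r\in W$ and $s\in V$ be its images.
Since $a_0$ and $b_0$ are conjugate, both $r$ and $s$ have order $n$.
Their conjugates generate $W$ and $V$, respectively.
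Hence $n=2$ if $W$ is dihedral, $n=3$ if $W=A_4$, $n\in\{2,4\}$ and $r$ is an odd permutation if $W=S_4$, and $n\in\{2,3,5\}$ if $W=A_5$.
In other words, $(n,W)$ occurs in the table unless $W$ is cyclic and $n\geq3$.

The first lemma is the classical argument for free actions; compare \cite[\S4]{Scott}.

\begin{lemm}\label{lemm:factor}
At least one of $W$ and $V$ is cyclic or dihedral.
\end{lemm}

\begin{proof}
Otherwise each of $W'$ and $V'$ is $(\Z/2\Z)^2$, $A_4$ or $A_5$, a group of even order with no element of order $4$.
A Sylow $2$-subgroup of $\Gamma'$ maps nontrivially to both, and it is not the union of the two kernels, which are proper subgroups.
So some $[a,b]\in\Gamma'$ maps to a half-turn in both $W$ and $V$.
Then $a$ and $b$ are imaginary, hence conjugate, and $[a,b]\neq1$ has a fixed point.
This is impossible because $\Gamma'$ acts freely.
\end{proof}

Conjugating $\Gamma$ by $x\mapsto\bar x$ interchanges $W$ and $V$, so we assume that $V$ is cyclic or dihedral.

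\begin{lemm}\label{lemm:order}
The group $\langle l\rangle$ is isomorphic to the centralizer of $a_0$ in $\widehat W''$.
Its order is given in terms of $(n,W)$ by the table.
\end{lemm}

\begin{proof}
An element of $\Gamma''$ commuting with $m$ preserves $C$, so it lies in $P\cap\Gamma'=\langle l\rangle$.
Since $l\in\Gamma''$, this shows that $\langle l\rangle$ is the centralizer of $m$ in $\Gamma''$.
The group $\widehat V$ is cyclic or binary dihedral, so $\widehat V''=1$ and $\widehat\Gamma''=\widehat W''\times\{1\}$.
Hence $c\mapsto[c,1]$ is an isomorphism $\widehat W''\to\Gamma''$.
As $[c,1]$ commutes with $[a_0,b_0]$ exactly when $c$ commutes with $a_0$, the first assertion follows.

If $W$ is cyclic or dihedral, then $\widehat W''=1$, and so $l=1$.
Otherwise $W'$ contains half-turns about two perpendicular axes.
Their lifts to $\widehat W'$ anticommute, so $\widehat W''$ contains $-1$ and is the full preimage of $W''$.
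The centralizer of $a_0$ in $S^3$ is the preimage of the group of rotations about the axis of $r$.
Therefore the order of $l$ is
\[
2\cdot\#\{\,w\in W''\mid w\text{ fixes the axis of $r$ pointwise}\,\}.
\]
For $W=A_4$ we have $W''=1$, and the order is $2$.
For $W=S_4$, the nontrivial elements of $W''$ are the half-turns about the three $4$-fold axes.
The odd permutation $r$ has such an axis only if $n=4$, so the order is $2$ for $n=2$ and $4$ for $n=4$.
For $W=A_5$ we have $W''=W$, and the order is $2n$.
\end{proof}

\begin{lemm}\label{lemm:knot}
If $K$ is nontrivial, then $(n,K,W)$ occurs in the table.
\end{lemm}

\begin{proof}
We use the Hopf map $h\colon\widetilde M\to S^2$, $h(x)=xix^{-1}$, whose fibers are the orbits of the circle action $x\mapsto xe^{i\theta}$.

\medskip
\underline{Case $n\geq3$.}
The group $V$ is generated by conjugates of $s$, so it is not dihedral and must be cyclic.
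After conjugating $\Gamma$ by some $[1,c]$, we may assume $\widehat V\subset\{e^{i\theta}\}$.
Then $\Gamma$ commutes with the circle action, and acts on the base $S^2$ through $W$.
In particular, the fixed circle $C$ of $m$ is a fiber, lying over a fixed point of $r$.
So $h$ induces a Seifert fibration of $\widetilde M/\Gamma=S^3$ over $S^2/W$, in which $K$ is the fiber over a cone point of order $n$.
Since $\Gamma$ acts freely away from the preimage of $K$, the fibers over the other cone points have the orders of those points as their multiplicities.

If $W$ were cyclic, the exterior of $K$ would be fibered over a disk with one cone point.
It would then be a solid torus, and $K$ would be trivial.
For $W=A_4,S_4,A_5$, the cone points have orders $(2,3,3)$, $(2,3,4)$, $(2,3,5)$.
Deleting one entry equal to $n$ leaves $(2,5)$ if $(n,W)=(3,A_5)$, and $(2,3)$ in the other three cases.
By Seifert's classification \cite{Seifert}, if a Seifert fibration of $S^3$ has exceptional fibers of multiplicities $\alpha_1$ and $\alpha_2$, then every other fiber is an $(\alpha_1,\alpha_2)$-torus knot.
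So $K$ is $5_1$ or $3_1$, as in the table.

\medskip
\underline{Case $n=2$.}
Some line is preserved by $V$ and reversed by $s$: take the main axis if $V$ is dihedral, and a line perpendicular to the axis of $s$ if $V=\langle s\rangle$.
After conjugating $\Gamma$ by some $[1,c]$, we may assume that this line is $\R i$.
For $[a,b]\in\Gamma$ we then have $b^{-1}ib=\pm i$, and so
\[
h(axb^{-1})=\pm\, a\,h(x)\,a^{-1}.
\]
Thus $\Gamma$ acts on the base $S^2$, with $\Gamma'$ acting through $W'$ and $m$ acting as the reflection $-r$.
The image of $\Gamma$ is a reflection group with rotation subgroup $W'$.
Hence $D=S^2/\Gamma$ is a polygon whose double is $S^2/W'$, and its corners correspond to the cone points of $S^2/W'$.
Let $\alpha_1,\dots,\alpha_k$ be their orders.
We have $k\leq2$ if $W$ is cyclic or dihedral, and the orders are $(2,3,3)$ if $W=S_4$ and $(2,3,5)$ if $W=A_5$.

The manifold $M^2_K=\widetilde M/\Gamma'$ is Seifert fibered over the double of $D$, with exceptional fibers of multiplicities $\alpha_j$, and its covering involution lies over the reflection of the double.
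This is the involution of Montesinos \cite{Montesinos}, and we recall how it displays $K$.
It reverses the fibers over $\partial D$.
So the induced map $S^3\to D$ has circle fibers missing $K$ over the interior, and arc fibers with both ends on $K$ over $\partial D$.
Over a neighborhood of the $j$-th corner lies the quotient of a fibered solid torus of multiplicity $\alpha_j$ by the standard involution reversing its core, which is a rational tangle with denominator $\alpha_j$.
Over the rest of $\partial D$ lie bands with edges on $K$, which join these tangles cyclically.
This chain runs once around the solid torus lying over a collar of $\partial D$.
That solid torus is unknotted, because its complement is a circle bundle over a disk.
Hence $K=M(b;\frac{\beta_1}{\alpha_1},\dots,\frac{\beta_k}{\alpha_k})$, which gives the first three rows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
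By Lemmas~\ref{lemm:order} and~\ref{lemm:knot}, it remains to see that $\Gamma$ is finite for the listed pairs $(n,K)$, and that no pair lies in two rows.
Both facts are classical.
In the last four rows, $M^n_K$ is a Brieskorn manifold $M(2,q,n)$ with $\frac12+\frac1q+\frac1n>1$, so its fundamental group is finite \cite{Milnor}.
In the first row, $M^2_K$ is a lens space.
In the second and third rows, it is a Seifert manifold over $S^2(2,3,3)$ or $S^2(2,3,5)$ with finite first homology \cite[Chapter~12]{BZH}, and so has finite fundamental group.
The quotient of $\pi_1(M^2_K)$ by its center is $1$, $A_4$ and $A_5$ in these three rows, so they are disjoint.
\end{proof}

\subsection{The case of prime knots with infinite $\Gamma$}

\begin{prop}\label{prop:infinite}
If $K$ is prime and $\Gamma$ is infinite, then $l$ has infinite order.
\end{prop}

\begin{proof}
A cyclic branched covering space of a prime knot is irreducible, by the equivariant sphere theorem \cite{MY}; see \cite{Plotnick} or \cite[Theorem~2]{Sak82}.
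So $\pi_2(\widetilde M)=0$ by the sphere theorem.
Being simply connected and noncompact, the $3$-manifold $\widetilde M$ is then contractible.
Let $p$ be a prime dividing $n$.
By Smith theory \cite[Chapter~III]{Bredon}, the fixed point set of a diffeomorphism of order $p$ of a contractible manifold has the $\F_p$-homology of a point.
The fixed point set of $m^{n/p}$ lies in the preimage of $K$ and contains $C$, so it has $C$ as a component.
Thus $C$ is not a circle, and the group $\langle l\rangle$ of its covering of the branch curve is infinite.
\end{proof}

\subsection{The case of composite knots}

\begin{lemm}\label{lemm:sum}
Let $K=K_1\#\cdots\#K_t$, and let $l_j\in\pi_1(M^n_{K_j})$ be the longitude of $K_j$.
If at least two of the $l_j$ are nontrivial, then $l$ has infinite order.
Otherwise the order of $l$ is the largest of the orders of the $l_j$.
\end{lemm}

\begin{proof}
The space $M^n_K$ is the connected sum of the $M^n_{K_j}$, and its branch curve is the connected sum of their branch curves.
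So $\Gamma'$ is the free product of the groups $\pi_1(M^n_{K_j})$, and $l$ is conjugate to $l_1\cdots l_t$.
In a free product, a cyclically reduced word of length at least two has infinite order.
\end{proof}

\subsection{Second quandle homology groups}
We can now prove \cite[Theorems~5.11--5.15]{TT}.

\begin{theo}\label{theo:main}
Let $K$ be an oriented knot and $n>1$.
\begin{itemize}
\item[$(1)$] Suppose that $n=2$, and that $K$ is the connected sum of a knot $K_0$ with any number, possibly zero, of $2$-bridge knots. Then
\[
H_2^Q(Q_2(K))\cong
\begin{cases}
0 & \text{if $K_0$ is trivial},\\
\Z/2\Z & \text{if $K_0=M(b;\frac12,\frac{\beta_2}{3},\frac{\beta_3}{3})$},\\
\Z/4\Z & \text{if $K_0=M(b;\frac12,\frac{\beta_2}{3},\frac{\beta_3}{5})$}.
\end{cases}
\]
\item[$(2)$] Suppose that $n\geq3$. Then
\[
H_2^Q(Q_n(K))\cong
\begin{cases}
0 & \text{if $K$ is trivial},\\
\Z/2\Z & \text{if $(n,K)=(3,3_1)$},\\
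\Z/6\Z & \text{if $(n,K)=(3,5_1)$},\\
\Z/4\Z & \text{if $(n,K)=(4,3_1)$},\\
\Z/10\Z & \text{if $(n,K)=(5,3_1)$}.
\end{cases}
\]
\item[$(3)$] In all other cases, $H_2^Q(Q_n(K))\cong\Z$.
\end{itemize}
\end{theo}

\begin{proof}
By Theorem~\ref{theo:longitude}, the group is cyclic of the same order as $l$.
The longitude of the unknot is trivial, so (1) and (2) follow from Proposition~\ref{prop:finite} and Lemma~\ref{lemm:sum}.

For (3), suppose that $K$ is nontrivial and that $l$ has finite order.
Write $K$ as a sum of prime knots $K_j$.
By Lemma~\ref{lemm:sum}, every $l_j$ has finite order and at most one is nontrivial.
By Propositions~\ref{prop:infinite} and~\ref{prop:finite}, every $(n,K_j)$ occurs in the table, and all but at most one occur in its first row.
That row has $n=2$, so $(n,K)$ is covered by (1) or (2).
\end{proof}

\subsection{Characterizations of some knots}
For a fixed $n$, the finite groups listed in Theorem~\ref{theo:main} are pairwise non-isomorphic.
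This proves the following.

\begin{theo}\label{theo:detect}
Up to mirror image, the group $H_2^Q(Q_n(K))$ detects the unknot if $n\geq 3$, the trefoil if $n=3,4,5$, and the cinquefoil if $n=3$.
For $n=2$, it vanishes exactly when $K$ is trivial or a connected sum of $2$-bridge knots.
\end{theo}

\section{A related result}\label{sect:related}

The universal covering from which \cite{TT} starts can be recovered from the proof of Theorem~\ref{theo:longitude}.
We keep the notation of that proof.
Since $e$ generates $\As(X)^{\mathrm{ab}}\cong\Z$, the kernel $\langle e^n\rangle$ of $q$ meets $\As(X)'$ trivially.
So $q$ restricts to an isomorphism $\As(X)'\to\Gamma'$.
By \cite[Lemma~5.2 and Theorem~5.3]{Eis14}, the universal covering of $X$ is the set $\As(X)'$ with $g*h=e^{-1}gh^{-1}eh$, projecting by $g\mapsto x_0\cdot g$.
It is therefore the set $\pi_1(M^n_K)$ with
\[
g*h=\varphi(gh^{-1})h,\qquad \varphi(g)=m^{-1}gm .
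\]
By Zeeman \cite{Zeeman} and Inoue \cite{Ino19}, this is the knot quandle of the $n$-twist spin of $K$.
The fibers of the projection are the cosets $\langle l\rangle g$, in agreement with \cite[Theorems~3.2 and~4.6]{TT}.

\end{document}
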